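\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\LL{{\cal L}}
\def\Z{\mathbb{Z}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\e{\varepsilon}

\title{Relaxation and mixing in autonomous multispecies\\
reaction--diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multispecies reaction--diffusion systems whose correlation functions obey
closed equations are studied on a $d$--dimensional torus of side $L$. Every
change of a single site is assumed to have a positive rate, however small.
The large time behaviour of the whole probability distribution is determined.
The spectral gap of the Hamiltonian converges to a positive number $\g$,
which is fixed by the equations of finitely many orders, and the distance from
the steady state falls abruptly from one to zero at the time $(d/2\g)\ln L$.
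For one species, $\g$ is given in closed form. For several species, the
densities do not in general determine $\g$, and an optimal bound on the order
needed is obtained.
\end{abstract}

\section{Introduction}
Reaction--diffusion systems on a lattice are seldom solvable, because the
equation for a $k$--point function usually involves $(k+1)$--point functions.
Systems for which this does not happen are called autonomous. In \cite{GS},
Sch\"utz found the ten--parameter family of single--species autonomous systems,
and related its spectrum to that of the XXZ model. In \cite{AFKS},
Aghamohammadi, Fatollahi, Khorrami, and Shariati gave the closure conditions
for any number of species. They solved the equation for the average densities,
and estimated its large time behaviour by steepest descent. Related families,
longer interactions, and boundaries are treated in \cite{FW,SAK,KA}. These
works do not determine how long the system as a whole takes to reach its
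steady state, which is generally unknown and depends on correlations of all
orders.

That question has been answered for particular models. The distance from the
steady state often drops abruptly, which is called cutoff. Lubetzky and Sly
proved cutoff for reversible spin systems at high temperature, and for monotone
ones they located it in terms of the spectral gap \cite{LS1,LS2}. Among
autonomous systems, cutoff is known for the noisy voter model, with two states
\cite{CPS} or with any number of states and any initial condition \cite{CL},
and for symmetric exclusion \cite{Sa,HKS}. Tran treated an attractive
Glauber--exclusion process \cite{Tr}. There are also general criteria which
bound the width of the transition without locating it, such as the local
Poincar\'e inequality of \cite{PS}. For stochastic exchange models, the gap has
been reduced to polynomials of degree two \cite{CQS}. A general autonomous
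system is neither reversible nor monotone, and already for one species closure
does not supply a stochastic dual of the usual kind \cite{GS}.

Here all autonomous systems with nearest neighbour interactions are treated, for
any number $N$ of states per site and any dimension $d$, under one condition:
each change of a single site has rate at least $\e/N$, for some $\e>0$. The
other rates may be arbitrarily large compared with $\e$, so the condition holds
on an open dense subset of the family of \cite{AFKS}. Let $\g_k$ be the decay
rate of the homogeneous part of the $k$--point equation on the infinite lattice.
We show that
\be\label{R1}
\g_k\geq k\e,\qquad\hbox{so that}\qquad
\g:=\inf_{k\geq1}\g_k=\min_{1\leq k\leq\g_1/\e}\g_k>0 .
\ee
On the torus with $V=L^d$ sites, let $\pi$ be the steady state, and
\[
\Delta_L(t):=\max_\s\frac12\sum_{\s'}\big|P(\s',t\,|\,\s,0)-\pi(\s')\big| .
\]
The main result is that, for fixed $a>0$ and $L\to\infty$,
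\be\label{R2}
\Delta_L(a\ln V)=
\begin{cases}
1-o(1), & a<1/(2\g),\\
V^{\frac12-\g a+o(1)}, & a>1/(2\g).
\end{cases}
\ee
Moreover, if $\lambda_L$ is the smallest value of $-{\rm Re}\,\lambda$ among the
nonzero eigenvalues $\lambda$ of the full Hamiltonian, then
\be\label{R3}
\lim_{L\to\infty}\lambda_L=\g .
\ee
We do not determine the width of the transition beyond $o(\ln V)$.

Section 2 fixes the notation. In section 3, (\ref{R1}) is derived, its range of
$k$ is shown to be optimal, and $\g$ is calculated for the whole single--species
family. Section 4 contains the main tool, a family of time dependent gauge
transformations which replaces the missing dual process. It also gives a
mixing bound for arbitrary graphs and many--site interactions. In section 5,
(\ref{R2}) and (\ref{R3}) are proved.

\section{A brief review of autonomous systems}
Each site $x$ of $\Z_L^d$ is in a state $\s_x\in\{1,\dots,N\}$, one of the
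states being the vacancy. The indicator of $\s_x=\a$ is $n_x^\a$, and $|x-y|$
is the lattice distance. The Hamiltonian is a translationally invariant sum of
stochastic two--site terms, one for each bond. The rates may depend on the
direction of the bond, but not on $L$. We use its transpose
$\LL=\sum\LL_{xy}$, which acts on observables. So, with $P_t:=e^{t\LL}$,
$P_tf(\s)$ is the average $\langle f(\s(t))\rangle$ for $\s(0)=\s$. The maximum
norm is $\|f\|$. The letter $K$ denotes constants, which may depend on the model
and on fixed parameters such as $k,m,a,\delta$, but not on $L$, $t$, or $f$.

The closure condition of \cite{AFKS} is that, for either end $x$ of each bond,
\be\label{aut}
\LL_{xy}\,n_x^\a=-B^\a_{\s_x}+C^\a_{\s_y},
\ee
where the matrices $B$ and $C$ depend on $y-x$. Summing over $\a$ shows that all
columns of $B$ and $C$ have the same sum. Subtracting one constant from all
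their elements, we take this sum to be zero, as in \cite{AFKS}.

Let $E_x$ be the uniform average over $\s_x$, and $F_x:=1-E_x$. The condition on
the single--site rates says that
\be\label{pos}
\LL=\LL'-\e\sum_xF_x,
\ee
where $\LL'$ is again a stochastic generator. In particular, the steady state is
unique and the eigenvalue zero is simple.

Write $\s^{A\to\a}$ for the configuration in which the sites of a set $A$ are
given the states $\a=(\a_x)_{x\in A}$, and define
\[
\nabla_x^\a f(\s):=f(\s^{x\to\a})-f(\s),\qquad
\nabla_A^\a:=\prod_{x\in A}\nabla_x^{\a_x}.
\]
If $\xi$ and $\zeta$ agree outside a set $U$, then
$g(\xi)=\prod_{x\in U}(1+\nabla_x^{\xi_x})g(\zeta)$. Order $U$, expand, and group
the terms of order at least $m$ by their first $m$ sites. Each group is one
$m$--th difference of $g$, evaluated at some configuration. So,
\be\label{newton}
\Big|g(\xi)-\sum_{A\subset U,\ |A|<m}\nabla_A^{\xi_A}g(\zeta)\Big|
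\leq|U|^m\max_{|A|=m,\ \a}\|\nabla_A^\a g\| .
\ee

We also use the standard construction of the process from independent Poisson
clocks. Each site $x$ has $N$ \emph{reset clocks} of rate $\e/N$, the $\a$--th
of which sets $\s_x=\a$. It also has an \emph{interaction clock} of constant
rate. Each ring of this clock applies a random map, from a fixed finite set, to
the configuration of the star $\{y:|y-x|\leq1\}$. The interaction clocks
generate $\LL'$.

Put $R:=\lceil(\ln V)^2\rceil$, and call a quantity \emph{negligible} if it is
smaller than every power of $1/V$. Let $\hat\s_y(t)$ be the state of $y$
calculated with all clocks at distance $R$ or more from $y$ switched off. It
depends only on the clocks and initial states within distance $R$ of $y$. For
$\hat\s_y(t)\neq\s_y(t)$, there must be $j=\lfloor R/2\rfloor$ rings at
increasing times, each within distance 2 of the preceding one, and ending within
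distance 1 of $y$. This has probability at most $(Kt)^j/j!$. Hence, for
$t=O(\ln V)$, the \emph{truncated} configuration $\hat\s(t)$ equals $\s(t)$
except with negligible probability. The same holds on $\Z^d$ for any fixed
number of sites. Truncations of this kind are used in \cite{LS1,LS2}.

\section{Relaxation rates of the $k$--point functions}
Choose real functions $\phi_0=1,\phi_1,\dots,\phi_{N-1}$ of one site,
orthonormal for the uniform distribution. A monomial with support $A$ and degree
$|A|$ is a product $\prod_{x\in A}\phi_{i_x}(\s_x)$ with all $i_x\neq0$. No bond
term raises the degree. This is (\ref{aut}) if the bond has exactly one end in
$A$, and it is automatic otherwise. So $\LL$ is block triangular. Denote its
diagonal block of degree $k$ on $\Z^d$ by $M_k$.

A nonzero element of $M_k$ connects monomials whose supports differ by at most
one step of one site. Each row and column has a bounded number of such elements,
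with absolute sum at most some $\nu=\nu(k)$. So $M_k$ is bounded on $\ell^1$ and
$\ell^2$. Define
\be\label{gk}
\g_k:=-\max{\rm Re}\ {\rm spec}_{\ell^2}(M_k)
=-\lim_{t\to\infty}\frac1t\ln\|e^{tM_k}\|_2 .
\ee
In one dimension, $-\g_1$ is the largest real part of an eigenvalue of the matrix
$M(z)$ of \cite{AFKS} on $|z|=1$, after the trivial eigenvalue due to
$\sum_\a n_x^\a=1$ is removed.

Let $\mu_k(t)$ be the supremum of the moduli of the elements of $e^{tM_k}$. The
terms of order greater than $r$ in the exponential series have row and column
sums at most
\be\label{tail}
\sum_{j>r}\frac{(\nu t)^j}{j!}\leq e^{e\nu t-r},
\ee
while at most $K(1+r)^{dk}$ monomials are within $r$ steps of a given one. The
largest row or column sum bounds both operator norms. Take
$r=\lceil(e+1)\nu t\rceil+1$. Since $\|e^{tM_k}\|_p\geq e^{-\nu t}$, the term
(\ref{tail}) can be absorbed, and
\be\label{norms}
\mu_k(t)\leq\|e^{tM_k}\|_p\leq K(1+t)^{dk}\mu_k(t),\qquad p=1,2 .
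\ee

By (\ref{pos}), $M_k+k\e$ is the block of $\LL'$ of degree $k$. An element of its
exponential is the uniform average of $\phi'e^{t\LL'}\phi$, for two monomials
$\phi$ and $\phi'$. As $\LL'$ is stochastic, this is at most
$\|\phi\|\leq N^{k/2}$ in modulus. So $\mu_k(t)\leq N^{k/2}e^{-k\e t}$, and
(\ref{norms}) gives $\g_k\geq k\e$. This proves (\ref{R1}).

Let $\omega_m(t)$ be the supremum of the difference between the values of
$\langle n_{x_1}^{\a_1}\cdots n_{x_k}^{\a_k}\rangle(t)$ for two initial
configurations on $\Z^d$, over all such correlation functions with $k\leq m$.
Modulo constants, $\LL$ acts on the $\ell^1$ space of monomials of degree at most
$m$ as a bounded triangular operator, with diagonal blocks $M_1,\dots,M_m$.
Solving the triangular system block by block, and using (\ref{norms}), gives
\be\label{omup}
\omega_m(t)\leq Ke^{-(\g-\delta)t}\qquad\hbox{for every }\delta>0 .
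\ee
Conversely, $\mu_k\leq K\omega_k$, because $\phi'$ has zero average and $\phi$ is
a combination of products of $k$ indicators. The norm of $e^{tM_k}$ is at least
its spectral radius, so
\be\label{omlow}
K\omega_k(t)\geq\mu_k(t)\geq K^{-1}(1+t)^{-dk}e^{-\g_kt}.
\ee
For large $L$, any $m$ sites of the torus are farther than $R$ from the faces of
a suitable fundamental cube. By truncation, (\ref{omup}) therefore holds on the
torus as well, for $t=O(\ln V)$.

\subsection{Some special cases}

\subsubsection{$N=2$ (one species)}
The monomials are products of the spins $s_x=2n_x-1$. For a bond with $y=x+e_i$,
\begin{align*}
\LL_{xy}s_x&=-b_i's_x+p_is_y+{\rm const},\\
\LL_{xy}s_y&=-b_i''s_y+q_is_x+{\rm const},\\
\LL_{xy}(s_xs_y)&=-c_is_xs_y+\hbox{terms of lower degree}.
\end{align*}
With $b_i:=b_i'+b_i''$, the density obeys
\[
\langle\dot n_x\rangle=\sum_{i=1}^d\big[-b_i\langle n_x\rangle
+p_i\langle n_{x+e_i}\rangle+q_i\langle n_{x-e_i}\rangle\big]+{\rm const},
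\]
and a Fourier transformation gives $\g_1=\sum_i(b_i-|p_i+q_i|)$.

Any function $f$ with values $\pm1$ satisfies $f\LL_{xy}f\leq0$. Take $f=s_x$ or
$s_y$, and average over the reversal of both spins. This gives $b_i'\geq|p_i|$
and $b_i''\geq|q_i|$. Taking $f=s_xs_y$, and averaging over all four states,
gives $c_i\geq0$.

Suppose a finite nonempty support consists of $r_i\geq1$ maximal runs in the
direction $i$. It then contains only the left end of $r_i$ bonds in that
direction, and only the right end of $r_i$ others. In the corresponding row of
$(M_k+M_k^T)/2$, the diagonal element is at most $-\sum_ir_ib_i$, and the other
elements have absolute sum $\sum_ir_i|p_i+q_i|$. Since $b_i\geq|p_i+q_i|$, this
symmetric operator is at most $-\g_1$. Hence $\|e^{tM_k}\|_2\leq e^{-\g_1t}$ for
all $k$, and
\be\label{single}
\g=\g_1=\sum_{i=1}^d\big(b_i-|p_i+q_i|\big).
\ee
So, for the family of \cite{GS}, the rate in (\ref{R2}) and (\ref{R3}) can be read
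off the density equation. For the Glauber chain at inverse temperature $\b$, one
has $b=1$ and $p=q=\frac12\tanh2\b$, and the cutoff time of \cite{LS1} is
recovered.

\subsubsection{$\LL'$ conserves an average particle number}
In this case the Fourier transform of $M_1+\e$ has a zero eigenvalue at zero
momentum. So $\g=\g_1=\e$, and the cutoff is at $(d/2\e)\ln L$, whatever the
other rates are. This includes the noisy voter model, in agreement with
\cite{CPS,CL}. It also includes, for $\LL'$, the model with $N(N-1)+2$ parameters
of section 5.1.2 of \cite{AFKS}, in which the exchange rates are asymmetric and
depend on the species.

\subsubsection{The $k$--point functions are the slowest}
Take $d=1$, $k\geq2$, and $N=2^k$, so that a site carries $k$ spins
$s_x^1,\dots,s_x^k$. Let $\LL'$ reverse each pair $(s_x^j,s_{x+1}^{j+1})$,
$1\leq j<k$, with rate $c/2$. This system is autonomous. Every product of spins
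is an eigenfunction of $\LL$, with eigenvalue $-\e j-cl$. Here $j$ is its number
of sites, and $l$ is the number of the above pairs of which it contains exactly
one spin.

One has $l=0$ only for products of complete strings
$s_x^1s_{x+1}^2\cdots s_{x+k-1}^k$, and these occupy at least $k$ sites. So,
\[
\g_1=\e+c,\qquad\g_j>\g_1\quad(1<j<k),\qquad\g_k=k\e .
\]
Whenever $k<\g_1/\e$, the minimum in (\ref{R1}) is attained at the order $k$ and
at no other. So the bound $\g_1/\e$ cannot be lowered. As $c$ is arbitrary, the
densities can underestimate the relaxation time by any factor.

\subsubsection{Some single--site rates vanish}
The positivity condition cannot simply be dropped. For the pure decay
$A\to\emptyset$ with unit rate, $\g=1$ and $\Delta_L(t)=1-(1-e^{-t})^V$, so the
cutoff is at twice the time given by (\ref{R2}). If $N=2$, and the only reaction
reverses both spins of a bond at a constant rate, then (\ref{single}) gives
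$\g>0$. But $\prod_xs_x$ is conserved, so the system never forgets its initial
state.

\section{Gauge transformations, and the dependence on the initial state}
The constant in (\ref{omup}) depends on the order of the correlation function.
To control arbitrary observables, introduce
\be
T_u:=\prod_x(E_x+u_xF_x),
\ee
which multiplies a monomial with support $S$ by $u^S:=\prod_{x\in S}u_x$.
Site--by--site similarity transformations are familiar for reaction--diffusion
Hamiltonians \cite{GS,HOS}. Here $u$ will depend on time and on a parameter $z$.
Closure makes the transformed averages analytic in $z$, and positivity bounds
them for $0\leq z\leq1$.

\subsection{Uniform transformations}
In this subsection only, the setting is more general. The $V$ sites form any
finite set. The average $E_x$ is taken with any probability distribution,
possibly concentrated on the vacancy. The generator is (\ref{pos}), where $\LL'$
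is any stochastic generator which preserves, for each $k$, the span of the
functions of at most $k$ sites. The degree is the eigenvalue of $F:=\sum_xF_x$.

Let $\LL_j'$ be the part of $\LL'$ which lowers the degree by $j$. For $u_x=u$,
one has $T_u^{-1}\LL'T_u=\sum_{j\geq0}u^j\LL_j'$. Take $0\leq f\leq1$ depending
on $k$ sites, and define $g(\tau)$, $0\leq\tau\leq t$, by
\[
-\dot g=\sum_ju(\tau)^j\LL_j'\,g,\qquad g(t)=f,\qquad
u(\tau)=z+(1-z)\frac{e^{\e\tau}-1}{e^{\e t}-1}.
\]
Then $\tilde g:=T_ug$ satisfies $\tilde g(t)=f$ and
\[
-\partial_\tau\tilde g=\big[\LL'-(\dot u/u)F\big]\tilde g .
\]
This is a stochastic evolution for $0<z\leq1$. For $z=e^{-\e t}$, it is the
original one.

Let $G(z)$ be the difference between the values of $\tilde g(0)=T_zg(0)$ at two
configurations $\s$ and $\s'$. In the time ordered series for $g(0)$, a term which
lowers the degree by $j$ in total is a polynomial in $z$ of degree at most $j$,
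and $T_z$ supplies at most $k-j$ further powers. So $G$ is a polynomial of degree
at most $k$. Also $|G|\leq1$ on $[0,1]$, and $G(0)=0$, since $T_0$ projects on
constants.

Markov's inequality states that a polynomial of degree at most $k$, bounded by 1
on $[0,1]$, has derivative bounded by $2k^2$ there. (Its use for functions of many
discrete variables is known from \cite{NS}.) Therefore,
\be\label{general}
|P_tf(\s)-P_tf(\s')|\leq2k^2e^{-\e t}.
\ee
Taking $k=V$, the steady state is unique, and the distance from it is at most
$2V^2e^{-\e t}$. This holds on any graph, whatever the range and strength of the
interactions. In particular, any spontaneous decay of all species forces mixing
in a time $O(\ln V)$.

\subsection{Local transformations}
Return to the setting of section 2. We now need an estimate which is independent
of the volume, so $u$ must vary in space. The hopping terms then acquire factors
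$u_x/u_y$, which have poles. These can be cancelled by changing only single--site
rates. With $C$ as in (\ref{aut}), define
\[
J_{xy}f(\s):=\sum_\a C^\a_{\s_y}\nabla_x^\a f(\s)
=\sum_\a C^\a_{\s_y}f(\s^{x\to\a}),
\]
and
\begin{align}
\LL_{xy}(u)&:=\LL_{xy}+\Big(\frac{u_y}{u_x}-1\Big)J_{xy}
+\Big(\frac{u_x}{u_y}-1\Big)J_{yx},\nonumber\\
Q_{xy}(u)&:=T_u^{-1}\LL_{xy}(u)T_u .
\end{align}
Both are two--site operators. The element of $Q_{xy}$ from a monomial with
support $S\subset\{x,y\}$ to one with support $S'$ is $u^S/u^{S'}$ times that of
$\LL_{xy}(u)$. There are three cases.

For $S=\emptyset$, the element is zero.

For $S=\{x\}$, the term $J_{yx}$ gives zero, and $\LL_{xy}(u)$ acts as
$(\LL_{xy}-J_{xy})+(u_y/u_x)J_{xy}$. By (\ref{aut}), the first part gives a
function of $\s_x$, and so carries the factor $1$ or $u_x$. The second gives a
function of $\s_y$, and carries the total factor $1$ or $u_y$. The case $S=\{y\}$
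is the same.

For $S=\{x,y\}$, $u^S/u^{S'}$ is a polynomial. The image of $J_{xy}$ does not
depend on $\s_x$, so for this term $u^S/u^{S'}$ contains $u_x$, which cancels the
denominator. The same holds for $J_{yx}$.

So, \emph{each nonzero element of $Q_{xy}(u)$ is a homogeneous polynomial in
$u_x,u_y$ of degree $|S|-|S'|$.}

Fix a set $A$ of $m$ sites, and put
\[
v_x(\tau):=\exp\big[\kappa\max\{0,\ t-\tau-{\rm dist}(x,A)\}\big],\qquad
u_x(\tau):=1+z\,[v_x(\tau)-1],
\]
where $0<\kappa\leq1$ is chosen below. Let $-\dot g=\sum Q_{xy}(u)g$, with
$g(t)=f$ and $\|f\|\leq1$, and define
\[
G(z):=\big[\nabla_A^\a T_{u(0)}\,g(0)\big](\s).
\]
This is an entire function of $z$, and $G(0)=\nabla_A^\a P_tf(\s)$. It has three
further properties.

First, $\nabla_x^\a(E_x+u_xF_x)=u_x\nabla_x^\a$, and $u_x(0)=1+zW$ for $x\in A$,
where $W:=e^{\kappa t}-1$. So $G(z)/(1+zW)^m$ is also entire.

Second, take $0\leq z\leq1$. Then $|\dot u_x/u_x|\leq\kappa$, and
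$e^{-\kappa}\leq u_y/u_x\leq e^\kappa$ for neighbouring sites. The function
$T_ug$ evolves backwards from $f$ with the generator
\[
\sum\LL_{xy}(u)-\sum_x(\dot u_x/u_x)F_x .
\]
This annihilates constants. Its rates differ from those of $\LL$ only for
single--site changes, and by $O(\kappa)$. Fix $\kappa$ so small that the
difference is at most $\e/N$. This choice is independent of $m$, $t$, and $L$.
The generator is then stochastic, so $|G(z)|\leq2^m$ on $[0,1]$.

Third, take a complex $z$ with $|z|\leq1$, so that $|u_x|\leq v_x$. The function
$T_vg$ evolves with the generator
\[
\sum T_vQ_{xy}(u)T_v^{-1}-\sum_x(\dot v_x/v_x)F_x .
\]
An element of a bond term is $v^{S'}/v^S$ times a homogeneous polynomial in $u$ of
degree $|S|-|S'|$. As neighbouring $v$'s are comparable, it is bounded by a
constant. At distance greater than $t$ from $A$, $u=v=1$. So this generator
differs from $\LL$ by an operator of norm at most $K(1+t)^d$, and Duhamel's
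formula gives $\|T_{v(0)}g(0)\|\leq\exp[K(1+t)^{d+1}]$. Finally,
$T_u=T_{u/v}T_v$, where $T_{u/v}$ has at most $K(1+t)^d$ nontrivial factors, each
of norm at most 3. Hence,
\[
|G(z)|\leq2^me^\Theta\quad\hbox{for }|z|\leq1,\qquad
\Theta:=K(1+t)^{d+1}\geq1 .
\]

The last two bounds are combined by the two--constants theorem, that is, by the
maximum principle for $\ln|G(w^2)|$ on the half disc $|w|<1$, ${\rm Im}\,w>0$.
The bounded harmonic function $(2/\pi)\arg[(1+w)/(1-w)]$ is 0 on the diameter and
1 on the arc. It is at most $(4/\pi)\arctan|w|\leq2|w|$. So,
\[
|G(z)|\leq2^m\exp\big(2\Theta\sqrt{|z|}\big).
\]
Now apply the maximum principle to $G(z)/(1+zW)^m$ on the disc
$|z|\leq\Theta^{-2}$. For large $t$, one has $W\Theta^{-2}-1\geq e^{\kappa t/2}$,
so $|G(0)|\leq2^me^2e^{-\kappa mt/2}$. For bounded $t$, $|G(0)|\leq2^m$ is
enough. One arrives at
\be\label{smooth}
\|\nabla_A^\a P_tf\|\leq Ke^{-\kappa mt/2}\|f\|,\qquad|A|=m,
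\ee
for \emph{every} observable $f$, uniformly in $L$.

\section{Large time behaviour of the probability distribution}
By (\ref{newton}) and (\ref{smooth}), after a small fraction of the total time any
observable is locally close to a polynomial of bounded degree. For the rest of the
time, it relaxes at the rate $\g$. The factor $\sqrt V$ in (\ref{R2}) will come
from a variance estimate.

\subsection{Changing a few sites of the final configuration}
We first compare $\s(s)^{A\to\a}$ with $\s(s)$, for $|A|\leq m$. Let $X$ be the set
of sites whose interaction clocks ring in $[s-\tau_0,s]$. Let $Y$ be the smallest
set containing $A$ such that each star centred in $X$ is either inside $Y$ or
disjoint from it. Sites belong to $X$ independently, with probability $O(\tau_0)$.
The number of connected families of $j$ stars covering a given site is at most
$K^j$. So, for a small fixed $\tau_0$, $|Y|$ has an exponential tail, uniformly
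in $L$.

Condition on $\s(s-\tau_0)$, on $X$, and on the clocks outside $Y$. Then $\s(s)$ is
determined by the time ordered list $w$ of the resets and interaction maps applied
in $Y$ during this interval. A list is admissible if its interactions occur at
exactly the sites of $X\cap Y$. An admissible list of length $l$ has a probability
$p(w)$ proportional to $\tau_0^l/l!$ times the product of the rates of its entries.

Append to $w$, in a fixed order, the resets which put $A$ in the states $\a$. The
map $w\mapsto w'$ so defined is injective, preserves admissibility, and turns
$\s(s)$ into $\s(s)^{A\to\a}$. Moreover,
\[
\frac{p(w)}{p(w')}=(l+1)\cdots(l+|A|)\Big(\frac N{\e\tau_0}\Big)^{|A|}.
\]
Given $X$, $l$ is a sum of at most $(N+1)|Y|$ Poisson variables, some conditioned
to be nonzero. So this ratio has a bounded average. For any observable $\psi$,
regarded as a function of the list, the Cauchy--Schwarz inequality gives
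\[
\sum_wp(w)|\psi(w')|\leq\Big[\sum_wp(w)\frac{p(w)}{p(w')}\Big]^{1/2}
\Big[\sum_wp(w')\psi(w')^2\Big]^{1/2}.
\]
Averaging over the conditioning, and using the same inequality again,
\be\label{insert}
\big\langle|\psi(\s(s)^{A\to\a})|\big\rangle
\leq K\big\langle\psi(\s(s))^2\big\rangle^{1/2},\qquad s\geq\tau_0 .
\ee

\subsection{The upper bound}
Let $t=a\ln V$, and fix $0<\delta<\min(a,\g)$. Choose $m$ with
$\kappa m\delta/2\geq\g a+1$. Fix an initial configuration $\s$, and a real $f$
with $\|f\|\leq1$. For $g_s:=P_{t-s}f$, the usual variance identity gives
\[
\frac{\rm d}{{\rm d}s}P_s(g_s^2)=P_s\big[\LL(g_s^2)-2g_s\LL g_s\big]
\geq\frac\e NP_s\sum_{y,\a}(\nabla_y^\a g_s)^2 .
\]
As $0\leq P_s(g_s^2)\leq1$, there is a time $s$ between $(a-\delta)\ln V-1$ and
$(a-\delta)\ln V$ at which $g:=g_s$ satisfies
\be\label{var}
\sum_yh_y^2\leq\frac N\e,\qquad
h_y^2:=\sum_\a\big\langle[\nabla_y^\a g(\s(s))]^2\big\rangle .
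\ee
If $y\in A$, then $\nabla_A^\b g(\s(s))$ is a signed sum of $2^{|A|-1}$ values of
$\nabla_y^{\b_y}g$, at configurations of the kind appearing in (\ref{insert}). So,
\be\label{higher}
\big\langle|\nabla_A^\b g(\s(s))|\big\rangle\leq Kh_y,\qquad y\in A,\quad|A|\leq m .
\ee
Also, by (\ref{smooth}), all $m$--th differences of $g$ are at most $KV^{-\g a-1}$.

Fix $x$ and $\a$, and consider three truncated configurations at the time $s$.
The first two, $\xi$ and $\xi'$, start from $\s$ and $\s^{x\to\a}$, and use the
same clocks. The third, $\zeta$, starts from $\s$, but the clocks within distance
$3mR$ of $x$ are replaced by independent copies. All three agree outside the ball
$U_x$ of radius $(3m+1)R$ about $x$, and $|U_x|=V^{o(1)}$. Up to a negligible
error, $\nabla_x^\a P_tf(\s)=\langle g(\xi')-g(\xi)\rangle$. Expanding both terms
about $\zeta$ by (\ref{newton}),
\be\label{expand}
\nabla_x^\a P_tf(\s)=\sum_{\substack{A\subset U_x\\0<|A|<m}}\sum_\b
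\big\langle({\bf1}_{\xi'_A=\b}-{\bf1}_{\xi_A=\b})\nabla_A^\b g(\zeta)\big\rangle
+O\big(V^{-\g a-1+o(1)}\big).
\ee

Since $|A|<m$, one of the $m$ shells $3jR<|y-x|\leq3(j+1)R$, $0\leq j<m$, contains
no site of $A$. It divides $A$ into an inner part $A_1$ and an outer part $A_2$,
and correspondingly $\b$ into $\b_1$ and $\b_2$. On $A_2$, $\xi=\xi'$. The clocks
which determine $\xi$ and $\xi'$ on $A_1$ are used neither by $\xi_{A_2}$ nor by
$\zeta$. So the average in (\ref{expand}) factorizes as
\[
\big[\Pr(\xi'_{A_1}=\b_1)-\Pr(\xi_{A_1}=\b_1)\big]\,
\big\langle{\bf1}_{\xi_{A_2}=\b_2}\nabla_A^\b g(\zeta)\big\rangle .
\]
The first factor is bounded by (\ref{omup}). The second is bounded by
(\ref{higher}), because $\zeta$ has the law of $\s(s)$ up to a negligible error.
Hence,
\[
|\nabla_x^\a P_tf(\s)|\leq V^{o(1)}
\Big[e^{-(\g-\delta)s}\sum_{y\in U_x}h_y+V^{-\g a-1}\Big].
\]
By (\ref{var}), $\sum_yh_y\leq\sqrt{NV/\e}$. Summing over $x$ and $\a$,
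\be\label{grad}
\sum_{x,\a}|\nabla_x^\a P_tf(\s)|\leq V^{\frac12-(\g-\delta)(a-\delta)+o(1)},
\ee
uniformly in $\s$ and $f$.

Given two configurations $\s$ and $\s'$, let each site independently take the
state $\s'_x$ with probability $p$, and $\s_x$ otherwise. The derivative with
respect to $p$ of the average of $P_tf$ is bounded by the right hand side of
(\ref{grad}). So the same bound holds for $|P_tf(\s)-P_tf(\s')|$. Averaging $\s'$
over $\pi$, and noting that $\delta$ is arbitrary, one obtains
\be\label{upper}
\Delta_L(a\ln V)\leq V^{\frac12-\g a+o(1)} .
\ee

\subsection{The lower bound}
As in \cite{LS1,LS2}, we observe many well separated regions. Choose $k$ with
$\g_k=\g$, and let $t=a\ln V$. By (\ref{omlow}), there is an event prescribing the
states of at most $k$ sites of $\Z^d$, whose probabilities for two initial
configurations differ by at least $V^{-\g a-o(1)}$.

Pass to the truncated process, and group these sites into clusters by joining
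sites at distance at most $2R$. The probabilities factorize over the clusters. A
difference of two products of probabilities is at most the sum of the absolute
differences of the factors. So, for one cluster, of diameter at most $2kR$, the
two probabilities $p$ and $p'$ satisfy
\[
|p-p'|=V^{-\g a+o(1)},
\]
where the upper estimate follows from (\ref{omup}).

Place $I=V^{1-o(1)}$ translates of this cluster on the torus, with disjoint
$R$--neighbourhoods. Copy the first initial configuration into each
neighbourhood to form $\s$, and the second to form $\s'$. Let $Z$ count the
translates on which the event occurs. Up to negligible errors, $Z$ is binomial
with parameters $(I,p)$ when the system starts from $\s$, and $(I,p')$ when it
starts from $\s'$.

Suppose $a>1/(2\g)$, so that $\sqrt I\,|p-p'|\to0$. For $\theta=1/\sqrt I$, the
binomial average of $e^{i\theta Z}$ is $(1-p+pe^{i\theta})^I$. Its modulus is at
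least $[1-1/(4I)]^{I/2}\geq\sqrt3/2$. The derivative of its phase with respect to
$p$ is
\[
\frac{I\sin\theta}{|1-p+pe^{i\theta}|^2}=[1+o(1)]\sqrt I .
\]
So the two averages differ by at least $K^{-1}\sqrt I\,|p-p'|$. Their difference
is at most $4\Delta_L(t)$, plus a negligible term. This is the reverse of
(\ref{upper}).

Suppose instead $a<1/(2\g)$. By Chebyshev's inequality, $Z$ lies within
$\sqrt I\ln V$ of $Ip$, or of $Ip'$, with probability tending to one. In the
steady state too, $Z$ lies within this distance of some number, with probability
tending to one. Indeed, by (\ref{upper}), the distribution at the time
$(\ln V)/\g$ is within $o(1)$ of $\pi$, and at that time the truncated $Z$ is
still a sum of $I$ independent indicators. Since $I|p-p'|\gg\sqrt I\ln V$, this
third interval is disjoint from at least one of the first two. So
$\Delta_L(t)\to1$, which completes the proof of (\ref{R2}).

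\subsection{The spectral gap}
An eigenfunction of $\LL$ with nonzero eigenvalue has zero average in the steady
state. So $e^{-\lambda_Lt}\leq2\Delta_L(t)$. By (\ref{upper}),
$\liminf\lambda_L\geq\g-1/(2a)$ for every $a$, and hence
$\liminf\lambda_L\geq\g$.

The opposite inequality needs an argument, since $\LL$ need not be normal.
Suppose that $\lambda_L\geq\g+3\delta$ for infinitely many $L$, where
$0<\delta<\g/5$. Choose $k$ with $\g_k=\g$. Let $M$ be the block of degree $k$ on
the torus, and put
\[
{\cal U}:=e^{TM},\qquad\rho_j:=e^{-(\g+j\delta)T},
\]
for a large integer $T$ independent of $L$. The eigenvalues of $M$ are eigenvalues
of $\LL$, and they are nonzero, because the simple eigenvalue zero belongs to the
constants. So the spectrum of ${\cal U}$ lies in $|z|\leq\rho_3$.

Let $\Pi$ project on the monomials whose supports have diameter at most $kT^2$.
Any other support splits into two nonempty parts, of sizes $i$ and $k-i$, at
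distance greater than $T^2$. Up to the order $T^2-2$ in the exponential series, no
bond meets both parts. For large $L$, $M$ therefore acts in these orders as
$M_i\otimes1+1\otimes M_{k-i}$. By (\ref{tail}), the elements in the
corresponding column of ${\cal U}$ are bounded by
\[
\mu_i(T)\mu_{k-i}(T)+Ke^{KT-T^2}\leq Ke^{-2(\g-\delta)T}.
\]
Estimating the row and column sums as in (\ref{norms}), now with $r=T^2$,
\[
\|{\cal U}(1-\Pi)\|_2\leq KT^{2dk}e^{-2(\g-\delta)T}\leq\rho_3,
\]
if $T$ is large enough. Fix such a $T$.

Both ${\cal U}$ and $\Pi$ commute with translations. Restrict them to a subspace
of given total momentum. There the rank of $\Pi$ is at most $q$, the number of
translation classes of monomials in its range, which is independent of $L$ for
large $L$. For $|z|>\rho_3$,
\[
z-{\cal U}=[z-{\cal U}(1-\Pi)]\,[1-{\cal X}(z)],\qquad
{\cal X}(z):=[z-{\cal U}(1-\Pi)]^{-1}{\cal U}\Pi .
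\]
The function $\det[1-{\cal X}(z)]$ is analytic and has no zero in $|z|>\rho_3$,
and it equals 1 at infinity. On $|z|\geq\rho_2$, its modulus is at most
$(1+\|{\cal X}\|_2)^q\leq K$, uniformly in $L$ and the momentum. Apply Harnack's
inequality, in the variable $1/z$, to the nonnegative harmonic function
$\ln K-\ln|\det(1-{\cal X})|$. It follows that the determinant is uniformly
bounded away from zero on $|z|=\rho_1$.

The operator $1-{\cal X}$ is the identity on the orthogonal complement of the
ranges of ${\cal X}$ and ${\cal X}^\dagger$. So at most $2q$ of its singular values
differ from 1, and
\[
\|(1-{\cal X})^{-1}\|_2\leq\frac{(1+\|{\cal X}\|_2)^{2q}}{|\det(1-{\cal X})|}.
\]
The resolvent of ${\cal U}$ is therefore uniformly bounded on $|z|=\rho_1$.
Cauchy's formula gives $\|{\cal U}^n\|_2\leq K\rho_1^n$, with $K$ independent of
$n$ and $L$. Letting $L\to\infty$ at fixed $n$, one obtains
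$\mu_k(nT)\leq Ke^{-(\g+\delta)nT}$. For large $n$, this contradicts
(\ref{omlow}). So $\lambda_L\to\g$, which is (\ref{R3}), and the cutoff in
(\ref{R2}) occurs at the time
\[
[1+o(1)]\,\frac{d\ln L}{2\lambda_L}.
\]

\end{document}
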